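\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{\textbf{The number of graphs embeddable in a high genus surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $e^{o(n)}$, the number of graphs on $n$ vertices that embed in a surface of genus $O(n)$. The graphs may be labelled or not, and the surface orientable or not. This proves two conjectures of McDiarmid and Saller on growth constants. Between genus $n$ and $n^{3/2}$, we show that the count passes through infinitely many regimes, and we find its exponential order in each.
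\end{abstract}

\section{Introduction}

This paper counts the simple graphs on $n$ vertices that can be drawn without crossings on a closed surface $S$ whose Euler genus $h=2-\chi(S)$ grows with $n$. We treat two settings at once. In the \emph{labelled} setting, $a(n,S)$ is the number of such graphs on $\{1,\dots,n\}$, \emph{divided by $n!$}. In the \emph{unlabelled} setting, it is the number of isomorphism classes.

When $S$ is the sphere, $a(n,S)^{1/n}$ tends to a \emph{growth constant} $1/\rho$, which depends on the setting \cite{DVW,MSW}. In the labelled setting, Gim\'enez and Noy \cite{GN} found an asymptotic equivalent, with $1/\rho\approx27.23$. Their result was extended to every fixed surface in \cite{BG,CFGMN}.

For growing genus, more is known about \emph{maps}, which come with their embedding. Budzinski and Louf counted triangulations and bipartite maps on orientable surfaces of linear genus up to a factor $e^{o(n)}$ \cite{BL19,BL20}. Such estimates underlie the geometric results of \cite{BCL,Louf}. Graphs are harder to count, because one graph can have a huge number of embeddings.

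The best estimates we know of are due to McDiarmid and Saller \cite{MS}. They proved that $a(n,S)=h^he^{O(n)}$ for $h=O(n)$, and that the labelled growth constant is still $1/\rho$ for $h=o(n/\log^3n)$. They conjectured that the latter conclusion holds exactly when $h=o(n/\log n)$, and that a growth constant exists when $h\sim cn/\log n$ \cite[Conjectures 43 and 44]{MS}. They also asked about unlabelled growth constants for non-constant genus.

From now on, $S_n$ is a surface of Euler genus $h=h_n$. We set $b=1$ if it is orientable and $b=2$ otherwise. All our results hold in both settings.

\begin{theorem}\label{thm_linear}
If $h/n\to\theta\in[0,\infty)$, then
\[
a(n,S_n)=h!\,b^h\exp\big(n\varphi(\theta)+o(n)\big),\qquad
\varphi(\theta)=\inf_{0<x<\rho}\ \log\frac1{x\,A(x)^\theta}.
\]
The function $A$ is an explicit expression in two generating series of planar graphs (see Section~\ref{sec_A}).
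\end{theorem}

The case $\theta=0$ settles both conjectures and the unlabelled question.

\begin{corollary}\label{cor_MS}
If $h=o(n)$, then $a(n,S_n)=h^h\rho^{-n}e^{o(n)}$. We have $a(n,S_n)^{1/n}\to1/\rho$ if and only if $h=o(n/\log n)$. If $h\sim cn/\log n$, then $a(n,S_n)^{1/n}\to e^c/\rho$.
\end{corollary}

The proof starts from an idea in Louf's work on the genus ratio and the separating systole of triangulations \cite{Louf}: configurations in which the genus is shared between two pieces are negligible. He uses this twice, to linearise the Goulden--Jackson recurrence and to count short separating cycles by cutting along them. We make the same two moves for general maps with a weight on vertices. The first gives their total weight, and the second shows that they have few short non-contractible cycles. A surgery removes these cycles at a subexponential cost, and a uniqueness theorem for embeddings then lets us pass from maps to graphs. This last passage follows the fixed genus scheme of \cite{BGRW,BG,CFGMN}.

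We can also go beyond linear genus. For $3\le r\le\infty$, let
\[
A_r=\sup_{0<t<1}\Big(\frac{t^2}2-\sum_{k=3}^r\frac{t^k}k\Big).
\]
These numbers decrease from $A_3=1/6$ to $A_\infty=3/4-\log2$.

\begin{theorem}\label{thm_super}
Suppose that $h/n\to\infty$ and $\log h/\log n\to\kappa$. Assume that either $1+\frac1r<\kappa<1+\frac1{r-1}$ for an integer $r\ge3$, or $\kappa=1$ and $r=\infty$. Then
\[a(n,S_n)=h!\,(b/A_r)^h\,e^{o(h)}.\]
\end{theorem}

For finite $r$, the upper and lower bounds of \cite{MS} differ by a factor $h^{\Theta(h)}$. Roughly speaking, $r$ is the largest face length that can be read off the abstract graph.

\section{Definitions and notations}

We write $F\preceq G$ if the series $G-F$ has non-negative coefficients. The letter $C$ denotes a constant that may change from line to line and depend on the fixed parameters. Passing to subsequences, we assume that $b$ does not depend on $n$. Our reference for embeddings is \cite{MT}.

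\subsection{Maps}

A \emph{map} is a connected multigraph embedded in a surface so that all faces are discs, up to homeomorphism. We write $V,E,F$ for its numbers of vertices, edges and faces. Its \emph{weight} is $X^Vz^E$, where $X,z>0$. A \emph{root} is a corner with a local orientation, so a map with $E\ge1$ has $4E/|\Aut|$ rootings. A \emph{$b$-map} is an orientable map if $b=1$, and an arbitrary map if $b=2$. Let
\[M_h(z)=\sum_nm_b(n,h)z^n\]
be the total weight of rooted $b$-maps of Euler genus $h$.

Colour the vertices of a map black, put a white vertex in each face and join it to all corners of that face. The new edges form the \emph{quadrangulation} of the map. This is a bijection between maps and bicoloured quadrangulations of the same surface.

Cycles are always simple, and may have length $1$ or $2$ in a multigraph. The \emph{face-width} of a map is half the length of the shortest non-contractible cycle of its quadrangulation. A map of Euler genus $h\geq3$ is \emph{wide} if its face-width is at least
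\[L(h)=\big\lceil\log h/\sqrt{\log\log h}\,\big\rceil.\]

\subsection{Graphs}

In the labelled setting, every count of graphs on $n$ vertices is divided by $n!$. Let $c(n,h)$ count the connected graphs on $n$ vertices that underlie a $b$-map of Euler genus at most $h$, and set $c(n,-1)=c(n,0)$. We will use three elementary inequalities:
\begin{gather}
c(n,h-1)\le a(n,S_n)\le(n+1)\,c(n+1,h),\label{eq_conn}\\
c(n_1+n_2,h_1+h_2)\ge\frac{c(n_1,h_1)\,c(n_2,h_2)}{2(n_1+n_2)},\label{eq_glue}\\
c(2k+2,k)\ge k!\,8^{-k-2}.\label{eq_ladder}
\end{gather}
For the lower bound in \eqref{eq_conn}, add handles or crosscaps to the surface. For the upper bound, join a new vertex to one vertex of each component. For \eqref{eq_glue}, join two graphs by a bridge. For \eqref{eq_ladder}, join two paths on $k+1$ vertices by a perfect matching. Each resulting graph arises at most $8\cdot2^{3k+1}$ times, and its cycle rank is $k$, so all its cellular embeddings have Euler genus at most $k$.

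Note that \eqref{eq_conn} gives $c(n,0)=\rho^{-n}e^{o(n)}$.

\subsection{The function $A$}\label{sec_A}

Let $P(x)$ count vertex-rooted connected planar graphs by vertices. A \emph{network} is a graph with two ordered unlabelled poles, such that adding an extra edge between the poles gives a planar multigraph that is non-separable and has at least two edges. To \emph{dress} a network is to attach a rooted connected planar graph at each vertex other than the poles. Let $D(x)=1+\cdots$ count dressed networks by their non-pole vertices. In the labelled setting, $P$ and $D$ are given by explicit equations \cite{BGW,GN}.

For $p,q>0$ with $4pq\le1$, set $\sigma=1+2p+2q$, $\delta=\sqrt{1-4pq}$ and
\begin{equation}\label{eq_param}
X=\frac{p(1+p)}{q(1+q)},\qquad z=\frac{q(1+q)}{\sigma^2},\qquad w=\frac{q(1-pq)}{1+p}.
\end{equation}
Define
\begin{equation}\label{eq_alpha}
\alpha=\frac{\delta}{2\sigma z}-XJ_p-J_q,\qquad\text{where}\quad J_u=\log\frac{1+2u+\delta}{1+2u-\delta}.
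\end{equation}
Fix $X$ and let $q$ grow from $0$ until $4pq=1$. Then $z$ and $w$ increase from $0$ to values $z_c(X)$ and $w_c(X)$, with positive derivatives (see \eqref{eq_deriv}). Below these values, $\alpha$ is therefore an analytic function of $(X,z)$, or equally of $(X,w)$. For $0<x<\rho$ we set
\[A(x)=\text{the value of $\alpha$ at }(X,w)=(P(x),D(x)).\]
Lemma~\ref{lem_A} shows that this is well defined.

\section{Preliminaries: enumeration}

The aim of this section is the following estimate.

\begin{proposition}\label{prop_maps}
Fix $X>0$ and $0<z<z_c(X)$. As $h\to\infty$, with $h$ even if $b=1$,
\[M_h(z)=h!\,(b/\alpha)^h\,e^{o(h)}.\]
\end{proposition}

For $b=X=1$, estimates of this precision go back to \cite{BL20}. We need every $X$ and both values of $b$.

\subsection{Previous results}

Put $\nu(n,g)=(2n+1)\,m_1(n,2g)$ and $N_g(z)=\sum_n\nu(n,g)z^n$. Thus $\nu(0,0)=X$, and $\nu(n,g)=0$ for $n<2g$.

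\begin{theorem}[Carrell--Chapuy formula \cite{CC}]\label{thm_CC}
For $n\ge1$,
\begin{multline*}
\frac{2n+2}{2n+1}\,\nu(n,g)=4(1+X)\,\nu(n-1,g)+(2n-1)(2n-2)\,\nu(n-2,g-1)\\
+6\sum_{n_1+n_2=n-2}\ \sum_{g_1+g_2=g}\nu(n_1,g_1)\,\nu(n_2,g_2).
\end{multline*}
\end{theorem}

Next come the classical planar formulas, written in the parameters \eqref{eq_param}.

\begin{theorem}[\cite{Tutte,Arques,MuS,BGW}]\label{thm_planar}
Fix $X>0$.
\begin{enumerate}
\item The series $M_0$ has radius of convergence $z_c(X)$, and $M_0=XR$ with $R=\frac{\sigma}{(1+p)(1+q)}$.
\item The sum of $X^{V-1}(zR^2)^E$ over rooted non-separable planar maps with $E\ge1$ is $R-1$.
\item The sum $T(X,w)$ of $X^Vw^E$ over rooted $3$-connected planar maps has radius of convergence $w_c(X)$ in $w$.
\end{enumerate}
\end{theorem}

Finally, a \emph{height function} on a map gives each vertex an integer, so that adjacent vertices differ by at most $1$.

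\begin{theorem}[\cite{CMS,CD}]\label{thm_bij}
On every surface there is a $2$-to-$1$ correspondence from rooted bipartite quadrangulations with $n$ faces and a marked vertex, to rooted one-face maps with $n$ edges and a height function up to translation. The vertices of the one-face map are the unmarked vertices of the quadrangulation, and their heights are their distances to the marked vertex.
\end{theorem}

\subsection{Additional results}

\begin{lemma}\label{lem_alpha}
Let $\Delta(z)=1-4(1+X)z-12z^2N_0(z)$. On $(0,z_c)$ we have $\Delta=\delta^2/\sigma^2>0$ and
\[\alpha(z)=\int_z^{z_c}\frac{\sqrt{\Delta(t)}}{2t^2}\,dt.\]
\end{lemma}

\begin{proof}
Keep $X$ fixed and differentiate with respect to $\log(q(1+q))$. Then $p'=\frac{p(1+p)}{1+2p}$ and $q'=\frac{q(1+q)}{1+2q}$, which gives
\begin{equation}\label{eq_deriv}
\frac{z'}z=\frac{\delta^2}{\sigma(1+2p)(1+2q)},\qquad
\frac{w'}w=\frac{\delta^2(1+p)(1+q)}{(1-pq)(1+2p)(1+2q)}.
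\end{equation}
Since $z^2M_0=pq/\sigma^3$, we get $z^2N_0=(2z\frac d{dz}-3)(z^2M_0)=pq/\sigma^2$, and the formula for $\Delta$ follows. Direct differentiation also gives $(\delta/2\sigma)'=z(XJ_p'+J_q')$. Hence $d\alpha/dz=-\delta/(2\sigma z^2)$. Finally, $\alpha$ vanishes at $z_c$, where $\delta=0$.
\end{proof}

\begin{lemma}\label{lem_A}
For $0<x<\rho$ we have $D(x)<w_c(P(x))$. The function $A$ is positive and analytic on $(0,\rho)$, and $A(x)\to A_\infty$ as $x\to0$.
\end{lemma}

\begin{proof}
The series $P$ and $D$ converge on $(0,\rho)$, since they count connected planar graphs with one or two marked vertices. In a rooted $3$-connected planar map, replace the vertices by rooted connected planar graphs and the edges by dressed networks. The result is a connected planar graph with a rooted $3$-connected component. By Whitney's theorem, a graph on $n$ vertices arises $O(n)$ times. So $T(P(x),D(x))<\infty$, and $D(x)\le w_c(P(x))$ on $(0,\rho)$. The inequality is strict, because its left side is increasing and its right side is non-increasing.

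As $x\to0$ we have $X\to0$ and $w\to1$. From \eqref{eq_param} and $4pq<1$ we get $q\ge1$, $p\le1/4$ and $q=O(1)$. It follows that $p\to0$, $q\to1$ and $XJ_p=O(p\log(1/p))\to0$. Thus $\alpha\to3/4-\log2$.
\end{proof}

Here is the form in which we use the principle of \cite{Louf} that splitting the genus is costly.

\begin{lemma}\label{lem_split}
Let $(d_j)_{j\ge1}$ be non-negative, with $\beta=\limsup d_j^{1/j}\in(0,\infty)$. There are $C$ and $\beta'<\beta$ such that, whenever $d_h=\max_{j\le h}d_j$,
\[\sum_{j=1}^{h-1}\binom hj^{-1}d_j\,d_{h-j}\le\frac Ch\,d_h+C\beta'^{\,h}.\]
\end{lemma}

\begin{proof}
Choose $B\ge1$ with $d_j\le B^j$ for all $j$. By symmetry we may take $j\le h/2$, and then $\binom hj\ge(h/j)^j\ge2^j$. A term with $j\le h/(2B)$ is at most $d_h(Bj/h)^j\le d_h\,(Bj/h)\,2^{1-j}$, so these terms sum to $O(d_h/h)$. Every other term is at most $2^{-h/(2B)}\beta^he^{o(h)}$.
\end{proof}

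\begin{remark}\label{rem_tail}
Let $F_h(z)=\sum_nf(n,h)z^n$ with $f\ge0$, and suppose that $F_h(z')\le C^hh!$ for some $z'>z$. For every $\eps>0$ there is $K$ such that the terms of $F_h(z)$ with $n>Kh$ sum to at most $\eps^hh!$. This stays true if they are multiplied by a fixed power of $n$. In estimates like Proposition~\ref{prop_maps}, we may thus assume $n=O(h)$ and ignore factors $n^{O(1)}$.
\end{remark}

\subsection{Orientable maps: proof of Proposition~\ref{prop_maps} for $b=1$}

Let $\cL$ be the linear operator $z^n\mapsto(2n+2)(2n+3)z^{n+2}$. In Theorem~\ref{thm_CC}, collect on the left all terms containing $\nu(\cdot,g)$. For $g\ge1$ this gives
\begin{equation}\label{eq_lin}
\Delta N_g+M_{2g}=\cL N_{g-1}+6z^2\sum_{i=1}^{g-1}N_iN_{g-i},\qquad 0\preceq M_{2g}\preceq\frac{N_g}{4g}.
\end{equation}
Fix $z_0\in(0,z_c)$ and write $\alpha=\alpha(z_0)$. By Remark~\ref{rem_tail}, it is enough to prove that $N_g(z_0)=(2g)!\,\alpha^{-2g}e^{o(g)}$.

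\paragraph{Upper bound.}
The series $W=\Delta^{-1/2}$ has non-negative coefficients. The derivation $\partial=2z^2W\frac d{dz}$ satisfies $\partial^2z^n\succeq4n(n+1)W^2z^{n+2}$. For $g\ge2$, all monomials of $N_{g-1}$ have degree at least $g$, so \eqref{eq_lin} yields
\begin{equation}\label{eq_up}
N_g\preceq\Big(1+\frac2g\Big)\partial^2N_{g-1}+6z^2W^2\sum_{i=1}^{g-1}N_iN_{g-i}.
\end{equation}
Moreover, $N_1\preceq W^2\cL N_0$ converges on $[0,z_c)$.

Let $\zeta(s)$ solve $\zeta'=2\zeta^2W(\zeta)$ with $\zeta(0)=z_0$. Its Taylor coefficients are non-negative, and the substitution $z=\zeta(s)$ turns $\partial$ into $d/ds$. By Lemma~\ref{lem_alpha}, $\zeta$ is analytic on $[0,\alpha)$ with values below $z_c$. By Pringsheim's theorem, $N_1(\zeta)$ and $6\zeta^2W(\zeta)^2$ have radius of convergence at least $\alpha$. So for any $0<\mu<\alpha$, both are $\preceq K/(\mu-s)$ for some $K\ge1$.

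Define $d_1=K$ and
\[d_g=d_{g-1}+K\sum_{i=1}^{g-1}\binom gi^{-1}d_i\,d_{g-i}.\]
We have $(1+2/g)(2g-2)(2g-3)\le2g(2g-1)$ and $\binom{2g}{2i}\ge\binom gi$. Hence \eqref{eq_up} gives, by induction,
\[N_g(\zeta(s))\preceq(2g)!\,d_g\,(\mu-s)^{1-2g}.\]
The sequence $(d_g)$ increases, and comparison with the Catalan recurrence shows that $\beta=\limsup d_g^{1/g}$ is finite. Lemma~\ref{lem_split} gives $(1-C/g)\,d_g\le d_{g-1}+C\beta'^{\,g}$. Therefore $\beta\le\max(1,\beta')$, which forces $\beta=1$. Now set $s=0$ and let $\mu\to\alpha$.

\paragraph{Lower bound.}
Fix $k\ge1$. Let $W_k$ be the Taylor polynomial of degree $k$ of $(\Delta+1/k)^{-1/2}$, and let $\partial_k=2z^2W_k\frac d{dz}$. Then $\partial_k^2z^n\preceq4n(n+k+1)W_k^2z^{n+2}$. For $g>k$, \eqref{eq_lin} gives
\[N_g\succeq(\Delta+1/k)^{-1}\cL N_{g-1}\succeq(1+k/g)^{-1}\,\partial_k^2N_{g-1}.\]
Let $\zeta_k(s)=\sum_je_js^j$ solve $\zeta_k'=2\zeta_k^2W_k(\zeta_k)$ with $\zeta_k(0)=z_0$. Iterating from $N_k\succeq Xz^{2k}$, we obtain
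\[N_g(z_0)\ge g^{-O(1)}\,(2g-2k)!\;e_{2g-2k}.\]
The solution $\zeta_k$ blows up at time $\alpha_k=\int_{z_0}^\infty\frac{dt}{2t^2W_k(t)}$, so $\limsup e_j^{1/j}\ge1/\alpha_k$. Since $\zeta_k'\succeq\zeta_k^2$, we also have $(i+j+1)\,e_{i+j+1}\ge e_ie_j>0$. The sequence $-\log e_{j-1}$ is thus subadditive up to a logarithmic error. By the de Bruijn--Erd\H os form of Fekete's lemma \cite{dBE}, $e_j^{1/j}$ converges.

It remains to let $k\to\infty$. Then $W_k$ increases to $W$ on $(0,z_c)$. It increases to $+\infty$ beyond $z_c$, because $W\succeq6z^2N_0$. By dominated convergence and Lemma~\ref{lem_alpha}, $\alpha_k\to\alpha$. \qed

\subsection{General maps: proof of Proposition~\ref{prop_maps} for $b=2$}

Consider rooted $b$-maps with $n$ edges, cycle rank $h$ and $k+1$ faces, so that the Euler genus is $h-k$. Equip them with a height function equal to $0$ or $1$ at the root. Let $Z_b(n,h,k)$ count these objects, with a factor $X$ per vertex of even height. Parity of distances separates the two colours of a quadrangulation, and duality exchanges the colours. So Theorem~\ref{thm_bij} shows that
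\begin{equation}\label{eq_Zm}
Z_b(n,h,0)\ \text{ and }\ m_b(n,h)\ \text{ agree up to a factor }(n+2)^{O(1)}.
\end{equation}

We claim that
\begin{align}
\textstyle\sum_kZ_2(n,h,k)&=2^h\textstyle\sum_kZ_1(n,h,k),\label{eq_Z1}\\
\textstyle\sum_kZ_1(n,h,k)&\le\tbinom{2n}{2h}\,2^hh!\;Z_1(n-h,0,0),\label{eq_Z2}\\
Z_1(n,h,k)&\le\tbinom{2n}{2k}\,2^kk!\;Z_1(n-k,h-k,0),\label{eq_Z3}\\
Z_2(n,h,k)&\le\tbinom nk\,Z_2(n,h,0).\label{eq_Z4}
\end{align}
Take the depth-first spanning tree from the root, carrying the local orientation along it. Twisting some of the $h$ other edges does not change this tree, and exactly one of the $2^h$ choices is orientable. This proves \eqref{eq_Z1}.

For \eqref{eq_Z2}, delete these $h$ edges. For \eqref{eq_Z3}, delete $k$ times an edge lying between two different faces. In both cases we go back by inserting half-edges along the unique face and pairing them. For \eqref{eq_Z4}, twist $k$ times an edge lying between two different faces; each twist merges them.

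Let $\mathcal Z_b(h)=\sum_{n,k}Z_b(n,h,k)z^n$. For every $\eta>0$ we have $\binom{2n}{2h}\le(1+\eta)^{2n}\eta^{-2h}$. Hence \eqref{eq_Z1} and \eqref{eq_Z2} give $\mathcal Z_b(h)\le C^hh!$ for every $z<z_c$. With \eqref{eq_Zm}, they also give $m_2(n,j)\le C^nj!$. A map has at most $2\cdot3^n$ of our height functions, so
\[Z_b(n,h,k)\le C^n(h-k)!\le C^nh!/k!.\]
Up to an error $\eps^hh!$, with $\eps$ as small as we like, we may therefore restrict $\mathcal Z_b(h)$ to $n\le Kh$ and $k\le h/\sqrt{\log h}$.

In this range, the binomial coefficients in \eqref{eq_Z3} and \eqref{eq_Z4} are $e^{o(h)}$. By \eqref{eq_Zm}, \eqref{eq_Z3} and the orientable case, $\mathcal Z_1(h)\le h!\,\alpha^{-h}e^{o(h)}$. For even $h$, the terms $k=0$ show that this is an equality. By \eqref{eq_Zm} and \eqref{eq_Z4}, $M_h(z)$ agrees with $\mathcal Z_2(h)=2^h\mathcal Z_1(h)$, up to a factor $e^{o(h)}$ and the error above. This proves the upper bound for all $h$ and the lower bound for even $h$. Adding a twisted loop at the root gives $M_{h+1}(z)\ge zM_h(z)$, which covers odd $h$. \qed

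\section{Preliminaries: geometry}

The link between maps and graphs is the following theorem of Mohar and of Seymour and Thomas.

\begin{theorem}[\cite{Mohar,ST}]\label{thm_unique}
There is an absolute constant $c_0$ with the following property. Let a simple $3$-connected graph underlie a map of Euler genus $h\ge3$ and face-width at least $c_0\log h/\log\log h$. Then every cellular embedding of the graph of Euler genus at most $h$ has the same facial cycles as this map.
\end{theorem}

For large $h$, wide maps satisfy the face-width hypothesis. In this section we extract a $3$-connected part from a wide map, and we show that wide maps are plentiful.

\subsection{Cores}

A surface of Euler genus at least $2$ is covered by the plane. A map on it is a \emph{core} if the lift of its quadrangulation has no $2$-cycle, and each $4$-cycle of the lift bounds a face. A core of face-width at least $3$ is polyhedral, so its graph is simple and $3$-connected \cite[Section 5.5]{MT}. A \emph{map network} is a rooted non-separable planar map with at least two edges, with its root edge removed.

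The next decomposition is essentially that of \cite{BGRW,CFGMN}. We include a proof because we need it on all surfaces, with no hypothesis on the face-width.

\begin{lemma}\label{lem_core}
Every map of Euler genus $h\ge2$ is obtained in a unique way from a core on the same surface, by replacing each edge with a map network and then inserting a rooted planar map in each corner. The core of a wide map is wide. For $z<z_c(X)$ and $w$ as in \eqref{eq_param},
\begin{equation}\label{eq_subst}
\sum_{\text{maps $\mathfrak m$ with core }\mathfrak c}\frac{X^{V(\mathfrak m)}z^{E(\mathfrak m)}}{|\Aut\mathfrak m|}=\frac{X^{V(\mathfrak c)}w^{E(\mathfrak c)}}{|\Aut\mathfrak c|}.
\end{equation}
\end{lemma}

\begin{proof}
On the quadrangulation, the first operation fills faces with simple quadrangulations of the square. The second opens edges into $2$-cycles and fills them. We work in the lift. Its cycles of length at most $4$ form finitely many orbits, so they enclose discs of bounded size. By Brouwer's theorem, no non-trivial deck transformation preserves such a disc.

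Two $2$-cycles with different vertex sets enclose discs that are nested or have disjoint interiors. All $2$-cycles with the same vertex set lie in a single disc bounded by a $2$-cycle. So the maximal such discs share no face and no edge, and collapsing each to an edge leaves a simple quadrangulation. Conversely, if we open and fill edges of a simple quadrangulation, the new discs are exactly the maximal ones.

Now assume that the lift is simple, so that its $4$-cycles have no chords. Suppose that two $4$-cycles enclose discs that overlap without being nested. Then the second cycle has one vertex strictly inside the first and one strictly outside, and it passes through two opposite vertices of the first. Their union is a $K_{2,4}$, whose outer $4$-cycle encloses both. Hence the maximal discs bounded by $4$-cycles tile the plane, and emptying them gives a core.

Conversely, fill the faces of a core, and suppose that a $4$-cycle of the result lies in no closed face of the core. As above, it passes through two opposite corners of a face and through a vertex outside that face. This vertex belongs to the core, or lies in another face with the same two corners. In both cases these corners have three common neighbours in the core. This gives a non-facial $4$-cycle, a contradiction. So the decomposition is unique.

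The quadrangulation of the core is isotopic to a subgraph of the original one, so the face-width does not decrease. Finally, each edge accounts for two corners, so the insertions change the edge weight into $y=zR^2$. By Theorem~\ref{thm_planar}, map networks then have total weight $(R-1-(1+X)y)/(Xy)$, poles excluded. This expression simplifies to $w$.
\end{proof}

\subsection{Wide maps}

\begin{proposition}\label{prop_wide}
Fix $X>0$ and $0<z<z_c(X)$. For large $H$ there is $h\le H$, with $h=H-o(H)$, such that the wide rooted $b$-maps of Euler genus $h$ have total weight $h!\,(b/\alpha)^he^{o(h)}$.
\end{proposition}

\begin{proof}
Let $d_j=M_j(z)(2\alpha/b)^j/j!$. By Proposition~\ref{prop_maps}, $d_j=2^{j+o(j)}$, except that $d_j=0$ when $b=1$ and $j$ is odd. Let $h$ maximise $d_j$ over $1\le j\le H$. Then $h=H-o(H)$. Maximality and Lemma~\ref{lem_split} give
\begin{equation}\label{eq_record}
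h^2M_{h-2}+hM_{h-1}+h\sum_{j=1}^{h-1}M_jM_{h-j}\le CM_h.
\end{equation}
By Remark~\ref{rem_tail}, we may restrict to maps with at most $Kh$ edges.

\emph{Counting short cycles.} Take a rooted quadrangulation with a marked non-contractible cycle of length $2\ell<2L$, where $L=L(h)$. Move the root to the cycle, and remember the old root ($O(h)$ choices). Cut along the cycle, and close each boundary with a new white vertex joined to its black vertices. This adds $2\ell$ faces and $\ell$ black vertices. There are three cases.
\begin{itemize}
\item If the cycle is two-sided and non-separating, the result has Euler genus $h-2$. We mark a corner of the second boundary ($O(h)$ choices).
\item If it is one-sided, the result has Euler genus $h-1$.
\item If it is separating, we get two rooted quadrangulations of positive Euler genera $j$ and $h-j$.
\end{itemize}
The operation is injective. By \eqref{eq_record}, the marked objects have total weight at most $C^\ell M_h$. Since $C^L=h^{o(1)}$, Markov's inequality shows that at least half of $M_h$ comes from quadrangulations with $h^{o(1)}$ non-contractible cycles of length less than $2L$.

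\emph{Removing them.} In such a quadrangulation $Q$, choose an edge on each of these cycles and subdivide it into $2L+1$ edges. Fill each resulting face of degree $2k>4$ with $k$ concentric rings of quadrangles, and a central vertex joined to every second vertex of the innermost ring. This gives a bipartite quadrangulation $Q'$ of the same surface.

A path across a filling can be pushed to its boundary without getting longer. Indeed, we can project it radially if it avoids the centre, and otherwise its length exceeds $2k$. So a non-contractible cycle of $Q'$ shorter than $2L$ would yield one in the subdivided graph. That cycle is too short to use a subdivided edge, which contradicts the choice of these edges. Hence $Q'$ corresponds to a wide map.

We have added $h^{o(1)}$ vertices and faces, and $Q$ is determined by $Q'$ and the positions and types of the new vertices. The total loss of weight is a factor $\exp(h^{o(1)})$.
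\end{proof}

\section{Proof of Theorem~\ref{thm_linear}}

We first estimate the series $G_H(x)=\sum_nc(n,H)x^n$, and then extract its coefficients.

\subsection{Counting graphs with a weight}

\begin{proposition}\label{prop_graphs}
For $0<x<\rho$, every $G_H(x)$ is finite, and $G_H(x)=H!\,(b/A(x))^He^{o(H)}$.
\end{proposition}

\begin{proof}
For $h\ge2$, let $G^=_h(x)$ count the graphs underlying a $b$-map of Euler genus exactly $h$. Put $X=P(x)$ and $w=D(x)$, and let $z$ correspond to them by \eqref{eq_param}. Sums over cores run over unrooted $b$-maps of Euler genus $h$.

\emph{Upper bound.} Choose one embedding of each graph, apply Lemma~\ref{lem_core}, and forget how the planar pieces are embedded. The graph is then obtained from the core by replacing vertices with rooted connected planar graphs and edges with dressed networks. Since $|\Aut\mathfrak c|\le4E(\mathfrak c)$, identity \eqref{eq_subst} gives, for any $z'\in(z,z_c)$,
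\[G^=_h(x)\le\sum_{\text{cores}}X^Vw^E\le CM_h(z').\]
To include Euler genus $0$ and $1$, attach to each graph, by a bridge, a $K_4$ cellularly embedded in the torus. This gives $G_H(x)\le C\sum_{h=2}^{H+2}G^=_h(x')$ for any $x'\in(x,\rho)$. We conclude by Proposition~\ref{prop_maps} and the continuity of $\alpha$ and $A$.

\emph{Lower bound.} Make the same replacements in a wide core $\mathfrak c$, with $h$ large. The result is a simple graph counted by $G_h^=$. By Theorem~\ref{thm_unique}, the graph of $\mathfrak c$ is non-planar, determines $\mathfrak c$, and has the same automorphisms as $\mathfrak c$. It is thus the only non-planar $3$-connected component of the result. So the result determines $\mathfrak c$, and determines the pieces up to the action of $\Aut\mathfrak c$. By Lemma~\ref{lem_core},
\[G^=_h(x)\ge\sum_{\text{wide cores}}\frac{X^Vw^E}{|\Aut|}\ge\sum_{\text{wide rooted maps}}\frac{X^Vz^E}{4E}.\]
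By Proposition~\ref{prop_wide} and Remark~\ref{rem_tail}, this is at least $h!\,(b/A(x))^he^{o(h)}$ for some $h=H-k$ with $0\le k=o(H)$. For any $x'>x$, inequalities \eqref{eq_glue} and \eqref{eq_ladder} give
\[G_H(x')\ge k!\,G_h^=(x)\,e^{o(H)}.\]
Since $h!\,k!=H!\,e^{o(H)}$, letting $x\to x'$ proves the lower bound at $x'$.
\end{proof}

\subsection{Counting graphs of a given size}

By \eqref{eq_conn}, it is enough to prove Theorem~\ref{thm_linear} for $c(n,h)$. The upper bound follows from $c(n,h)\le x^{-n}G_h(x)$. For $\theta=0$, the lower bound follows from \eqref{eq_glue} and \eqref{eq_ladder}:
\[c(n,h)\ge\frac{c(n-2h-2,0)\,c(2h+2,h)}{2n}\ge h!\,\rho^{-n}e^{o(n)}.\]

Now let $\theta>0$, and set $\Lambda(s)=-\log A(e^s)$ for $s<\log\rho$. This function is analytic. It is also convex, since Proposition~\ref{prop_graphs} expresses it as a limit of convex functions. By Lemma~\ref{lem_A} it has a finite limit at $-\infty$, so $\Lambda'(s)\to0$ as $s\to-\infty$.

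Fix $s$ with $\theta\Lambda'(s)<1$, and pick an integer $j$ with probability proportional to $c(j,h)e^{sj}$. By Proposition~\ref{prop_graphs} and Chernoff's bound, $j/h\to\Lambda'(s)$ in probability. So some $j=(\Lambda'(s)+o(1))h<n$ satisfies
\[c(j,h)\ge h!\,b^h\exp\big(h\Lambda(s)-sj+o(n)\big).\]
Use \eqref{eq_glue} to attach a connected planar graph on $n-j$ vertices. We get
\[\liminf\frac1n\log\frac{c(n,h)}{h!\,b^h}\ge\big(\theta\Lambda(s)-s\big)-\big(1-\theta\Lambda'(s)\big)(\log\rho-s).\]
The first term is at least $\varphi(\theta)$. Let $s$ increase to the supremum of its allowed values. Then $\theta\Lambda'(s)\to1$ or $s\to\log\rho$, so the second term tends to $0$. \qed

\begin{proof}[Proof of Corollary~\ref{cor_MS}]
We have $\varphi(0)=\log(1/\rho)$, and $h!\,b^h=h^he^{o(n)}$ when $h=o(n)$. If $h\log n/n\to c\in[0,\infty)$, then $h^h=e^{cn+o(n)}$. Finally, suppose that $h\ge cn/\log n$ along a subsequence, with $c>0$. Then $S_n$ has a connected summand of Euler genus asymptotic to $cn/\log n$, so $\limsup a(n,S_n)^{1/n}\ge e^c/\rho$.
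\end{proof}

\section{Proof of Theorem~\ref{thm_super}}

Take $f_k$ polygons of each degree $k\ge3$, with $F$ polygons and $2E$ sides in all. There are $(2E-1)!!\,b^E$ ways to glue the sides in pairs, respecting orientations if $b=1$. The group of relabellings of the polygons has order $\prod_kf_k!\,(bk)^{f_k}$. So, up to a factor $O(E)$, a proportion $\pi$ of the gluings that is invariant under relabelling and consists of connected surfaces yields
\begin{equation}\label{eq_gluings}
\pi\cdot\frac{(2E-1)!!\;b^{E-F}}{\prod_kf_k!\,k^{f_k}}
\end{equation}
different $b$-maps.

\subsection{The upper bound}

If $r=\infty$, use $c(n,h)\le x^{-n}G_h(x)$. Since $n=o(h)$, it suffices to apply Proposition~\ref{prop_graphs} and let $x\to0$ in Lemma~\ref{lem_A}.

Let $r<\infty$. Then $h^n=e^{o(h)}$, so vertex labels do not matter. Choose an embedding of each graph counted by $c(n,h)$. Its faces have degree at least $3$, and it satisfies $E=O(h)$ and $E-F\le h+n$. Call a face \emph{long} if its degree exceeds $r$, and \emph{short} otherwise. Let $F'$ be the number of long faces.

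\paragraph{Case 1: $F'\ge h/\sqrt{\log h}$.}
Let $E_i$ be the number of edges with $i$ sides on short faces, so that $E_1+2E_0\ge(r+1)F'$. Glue the short faces along their $E_2$ common edges. The resulting surface has $E_1$ boundary vertices and at most $n$ inner vertices. The graph is determined by this surface, the labels of its vertices, and the $E_0$ remaining edges. Neither the short faces nor these edges are ordered. The number of graphs with given parameters is thus at most
\[
e^{O(h)}\,\frac{E_2!\;n^{E_1+2E_0}}{(F-F')!\;E_0!}
=e^{O(h)}\,h^{E-F+F'}\Big(\frac nh\Big)^{E_1+2E_0}
\le e^{O(h)}\,h^h\Big(\frac{n^{r+1}}{h^r}\Big)^{F'}.
\]
As $\kappa>1+1/r$, we have $n^{r+1}/h^r\le h^{-\eps}$ for some $\eps>0$. So these graphs number $o(h!)$.

\paragraph{Case 2: $F'<h/\sqrt{\log h}$.}
Here we simply count the maps. Fix $t,\eta\in(0,1)$ such that
\[\Phi:=\sum_{k=3}^r\frac{t^k}k+\eta\sum_{k>r}\frac{t^k}k<\frac{t^2}2.\]
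We have $\eta^{-F'}=e^{o(h)}$ and $(2E-1)!!\le2^EE!$. By \eqref{eq_gluings}, the number of these maps with $E-F=j$ is at most
\[e^{o(h)}\,b^j\sum_{F\geq0}\frac{(j+F)!}{F!}\Big(\frac2{t^2}\Big)^{j+F}\Phi^F=e^{o(h)}\,j!\,\Big(\frac b{t^2/2-\Phi}\Big)^j.\]
Sum over $j\le h+n$, let $\eta\to0$ and optimise $t$. This gives $h!\,(b/A_r)^he^{o(h)}$. \qed

\subsection{The lower bound}

We prove the lower bound for every finite $r\ge3$ with $(r-1)(\kappa-1)<1$. For $\kappa=1$ we can then let $r\to\infty$. The plan is to turn a random gluing into a graph with at most $n$ vertices, and to recover the polygons as its short chordless cycles.

Let $t\in(0,1]$ solve $t^2=\sum_{k=3}^rt^k$, so that $t$ attains $A_r$. Put $h'=h-\lfloor h/\log^{3/2}h\rfloor$, and take $f_k=2\lfloor h't^k/(2kA_r)\rfloor$ polygons of each degree $3\le k\le r$. Then $E-F=h'+O(1)$. By Stirling's formula, the fraction in \eqref{eq_gluings} equals $h!\,(b/A_r)^he^{o(h)}$. Set
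\[\lambda=\min\big(\lceil4E/n\rceil,\ \lceil\log^2h\rceil\big),\]
which tends to infinity.

\paragraph{Choosing the gluing.}
Explore a uniform gluing from an edge $e$, revealing each edge together with the polygons on both of its sides. In each of $r$ rounds, turn around both ends of every edge already revealed, and reveal the next $4\lambda$ edges in both directions. Call $e$ \emph{bad} if some step glues a side to a polygon already seen. There are $O(\lambda^r)$ steps, so this has probability $O(\lambda^{2r}/E)$. With high probability there are $h^{o(1)}$ bad edges.

The dual graph is a configuration model with degrees in $[3,r]$, so it is connected with probability bounded away from $0$ \cite{Wormald}. Hence there are $h!\,(b/A_r)^he^{o(h)}$ $b$-maps made of our polygons and having $h^{o(1)}$ bad edges. Their Euler genus is at most $h'+O(1)$.

\paragraph{Splitting vertices.}
Take such a map. Around each vertex of degree at least $\lambda$, divide the corners into blocks of between $\lambda$ and $2\lambda$ consecutive corners. Since $\lambda\ge r$, Hall's theorem lets us choose one corner per block, all in different polygons. Call these polygons \emph{cut}. Split the vertices at the chosen corners, so that each arc of edges between them gets its own vertex.

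The resulting multigraph $\Gamma$ embeds in the same surface and has maximum degree at most $4\lambda$. It is connected, because the boundary of each polygon is still a walk. All edges at a vertex of degree less than $\lambda$ in the map are bad, so $\Gamma$ has at most $2E/\lambda+h^{o(1)}$ vertices.

If $e$ is not bad, the polygons explored from $e$ are glued along a tree. After splitting, they form a simple outerplanar graph $O_e$ whose bounded faces are its uncut polygons. Every cycle of $\Gamma$ through $e$ of length at most $r$ lifts to a cycle of $O_e$, since all its turns have been explored. Recall that the chordless cycles of an outerplanar graph are exactly its bounded faces.

\paragraph{Merging vertices.}
If $\lambda=\lceil4E/n\rceil$, then $\Gamma$ has at most $n$ vertices and we set $\Gamma^*=\Gamma$. Otherwise, give the vertices independent uniform colours in $\{1,\dots,n\}$, and obtain $\Gamma^*$ by merging vertices of the same colour. Each merge costs at most one handle, and there are $O(h/\log^2h)$ merges. In both cases, $\Gamma^*$ underlies a $b$-map of Euler genus less than $h$.

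Call a cycle of $\Gamma^*$ of length at most $r$ \emph{exceptional} if it has a bad edge or is not a cycle of $\Gamma$. At most $h^{o(1)}$ cycles of $\Gamma$ are exceptional. Any other exceptional cycle consists of $j$ paths of $\Gamma$, with $1\le j\le r$, joined by $j$ disjoint pairs of equally coloured vertices. There are $h^{1+o(1)}$ paths of length at most $r$ in $\Gamma$, so the expected number of these cycles is at most $(h/n)^rh^{o(1)}$. Our assumption says that $r(\kappa-1)<\kappa$. We can therefore fix colours giving at most $h^{1-\eps}$ exceptional cycles, for some $\eps\in(0,1)$.

\paragraph{Going back.}
Let $G$ be the simple graph underlying $\Gamma^*$. We show in three steps that its isomorphism class comes from $e^{o(h)}$ maps.

First, loops and double edges are exceptional cycles. So $G$ leaves $\exp(O(h^{1-\eps}\log h))$ possibilities for $\Gamma^*$.

Second, by the property of the graphs $O_e$, a chordless cycle of length at most $r$ is either exceptional or the boundary of an uncut polygon. Conversely, an uncut polygon bounds a chordless cycle, unless one of its edges is bad or lies on an exceptional cycle. Thus $\Gamma^*$ determines the uncut polygons up to $O(h^{1-\eps})$ corrections, each with $h^{O(1)}$ possibilities.

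Third, the cut polygons are given by at most $2E/\lambda$ walks of length at most $r$ in $\Gamma^*$. Without merging, they are chosen among $O(E\lambda^r)$ walks, which leaves $\exp(O(h\log\lambda/\lambda))$ possibilities. With merging, $\lambda\ge\log^2h$, and there are $\exp(O(h/\log h))$ possibilities. The boundaries of all the polygons determine the map.

We have built $h!\,(b/A_r)^he^{o(h)}$ isomorphism classes of connected graphs with at most $n$ vertices. Each has $e^{o(h)}$ automorphisms: at most $n(4\lambda)^n$ without merging, and at most $n!$ with merging, since then $n=O(h/\log^2h)$. So the count also holds in the labelled setting. Attach a path by \eqref{eq_glue} to reach exactly $n$ vertices, and apply \eqref{eq_conn}. \qed

\section{Discussion and conjectures}

\subsection{Linear genus}

Theorem~\ref{thm_linear} does not give an asymptotic equivalent. In its proof we discard all maps that are not wide. However, for the genera selected in Proposition~\ref{prop_wide}, the mean number of non-contractible cycles of any fixed length stays bounded. This suggests that graphs and maps can be compared much more closely, and that the genus ratio of \cite{Louf} has an analogue for graphs.

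\begin{conjecture}
Suppose that $h/n\to\theta>0$, and let $S_n'$ be $S_n$ with one more handle. Then
\[\frac{a(n,S_n')}{h^2\,a(n,S_n)}\to b^2e^{2\varphi'(\theta)}.\]
\end{conjecture}

\subsection{Larger genus}

Theorem~\ref{thm_super} leaves out the exponents $\kappa=1+1/r$. It also leaves out $\kappa\ge3/2$, where \cite{MS} gives the first order of $\log a(n,S_n)$ for $h\gg n^{3/2}$. At $h\approx n^{1+1/r}$, the number of cycles of length $r+1$ that occur by chance becomes comparable to the number of faces. We expect a continuous transition there.

\begin{conjecture}
Let $r\ge3$. If $h\sim cn^{1+1/r}$, then $(a(n,S_n)/h!)^{1/h}$ converges to a continuous function of $c$. This function tends to $b/A_{r+1}$ as $c\to0$ and to $b/A_r$ as $c\to\infty$.
\end{conjecture}

\end{document}
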